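\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{hyp}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\ind}[1]{1\{#1\}}
\newcommand{\tS}{\tilde S}

\begin{document}

\title{Evaluating Future Policies with Short Panels when Treatment Dynamics Are Unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the ex-ante evaluation of treatment paths with panel data, when one does not know how past treatments affect the outcome. We assume that mean potential outcomes are the sum of a period effect and of the output of a latent state with at most $R$ components. The state follows an unknown linear law of motion that depends on the treatment, and selection on the initial state is unrestricted. The model allows for infinitely many lags, interactions, unobserved pre-sample treatments, time-varying effects and non-parallel trends. We first show that with a continuous treatment and analytic dynamics, $4R$ periods are necessary and sufficient to identify the effect of every future treatment path, at every horizon. No control group, instrument or rank condition is needed. We then construct a confidence interval that is valid in finite samples. If the dynamics are polynomial of degree $p$ in the treatment, it shrinks at the parametric rate, uniformly over the model, once the number of periods is of order $pR\log R$. That rate is unattainable with fewer than $2pR$ periods.

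\textbf{Keywords:} difference-in-differences, dynamic effects, ex-ante policy evaluation, latent states.
\end{abstract}

\section{Introduction}

Difference-in-differences (DID) estimators evaluate policies that have already taken place, but decision makers usually have to choose among policies that have not. De Chaisemartin and D'Haultf\oe uille (2025) make this gap precise. Under parallel trends, they identify the effect of the actual treatment path relative to the status quo, and they stress that this effect neither separates treatment lags nor evaluates other paths. To do so, they turn to a random coefficients distributed-lag model. In that model, effects are constant over time, they stop after a known number of lags, and they are linear and additive. The authors regard the first restriction as seemingly unavoidable for ex-ante evaluation. They relax the second in designs with never-switchers, by restricting pre-sample treatments, and the third by listing interaction terms in advance.

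\medskip
We show that these three restrictions, and parallel trends as well, can be replaced by one condition. Whatever distinguishes groups and their past treatments must be summarized by a latent vector with at most $R$ components. That vector evolves linearly, through a matrix that is an unknown function of the current treatment. Stability over time is thus required of the law of motion, rather than of the effects. The researcher supplies $R$, and does not specify which lags, interactions or trends are present.

\medskip
Our first result is that with a continuous treatment and analytic dynamics, $T\ge 4R$ periods identify the average effect of every future treatment path, at every horizon, conditional on groups' observed treatments. With $T=4R-1$, even the sign of next period's effect may be unidentified. The result holds at every point of the model, including those where the law of motion is not itself identified.

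\medskip
Our second result is that this extrapolation is statistically well behaved. For every pair of candidate laws of motion, we form a weighted DID that is unbiased if either one is correct. We prove a tail bound on its weights that is uniform over all pairs, however close to degenerate they are. Combining these DIDs by a max-min rule gives a confidence interval that is valid in finite samples. Suppose that the dynamics are polynomial of degree $p$ in the treatment, and let $G$ be the number of groups. Then the interval shrinks at a polynomial rate in $G$ when $T\ge 4R$, and at the root-$G$ rate when $T$ exceeds a threshold of order $pR\log R$. A minimax lower bound shows that this threshold is optimal up to a constant and the logarithm.

\medskip
These results have limits. Treatments are strictly exogenous given the initial state. With a finitely supported treatment, point identification fails in general, and we only show that the identified set has width $O(R/T)$ in stationary designs. The constant in our root-$G$ threshold is large. Finally, the estimator solves a non-convex problem, and we do not study its computation or apply it to data.

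\medskip
The paper relates to three literatures. First, Chamberlain (1992), Arellano and Bonhomme (2012) and Graham and Powell (2012) identify averages of correlated random coefficients in short panels. There, the regressors are known, possibly up to parameters identified by a rank condition. Short-panel factor models (Ahn et al., 2013; Callaway and Karami, 2023) also rely on rank conditions. Tang and Yu (2026) allow for heterogeneous persistence in a given linear autoregression. Second, Agarwal et al.\ (2026) evaluate arbitrary treatment sequences in an additive factor model, using donor groups, and they allow for some feedback. Shen (2026) forecasts beyond the panel when time factors follow a linear recurrence. In our model, the recurrence changes with the treatment path, effects need not be additive, and there are no donors.

\medskip
Third, our law of motion is a state-affine system in the sense of Sontag (1979a). That such systems satisfy input-output recurrences, and that generic inputs determine the final state, are classical facts (Sontag, 1979a,b; Wang and Sontag, 1995). Lemmas \ref{lem:rec} and \ref{lem:generic} below are versions of them. Finite-sample theory for these systems, such as Sattar et al.\ (2025), takes inputs to be randomized. Combining pairwise estimators of a linear functional goes back to Cai and Low (2004), and the max-min rule is that of Juditsky and Nemirovski (2020), who consider finite unions of convex models. To our knowledge, the sharp threshold for panels, the uniform tail bound and the estimation results are new.

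\medskip
Section 2 introduces the model. Section 3 studies identification, and Section 4 estimation and inference. All proofs are in the appendix.

\section{Setup}

\subsection{Treatment and potential outcomes}

We observe $G$ groups over $T$ periods. Treatments take values in a set $\I\subset[0,1]$, and $\bm D=(D_1,\dots,D_T)$ is a group's treatment path. Potential outcomes are defined at all periods $t\ge1$, including those after $T$.

\begin{hyp}\label{hyp:iid}
(No anticipation and i.i.d.\ groups) The period-$t$ potential outcome $Y_t(d)$ only depends on $d=(d_1,\dots,d_t)$. Treatment paths and potential outcomes are i.i.d.\ across groups.
\end{hyp}

The data consist of $\bm D$ and $\bm Y=(Y_1,\dots,Y_T)'$, where $Y_t=Y_t(D_1,\dots,D_t)$.

\subsection{The latent-state model}

A \emph{system} of dimension $R$ is a pair $S=(A,c)$ of functions on $\I$, where $A(\cdot)$ is an $R\times R$ matrix and $c(\cdot)$ is a row vector of length $R$. A state $x$ exposed to treatment $d_t$ produces the output $c(d_t)x$ and then moves to $A(d_t)x$. Starting from $x$, the period-$t$ output is therefore $\rho^S_t(d)x$, with
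$$\rho_t^S(d):=c(d_t)A(d_{t-1})\cdots A(d_1).$$

\begin{hyp}\label{hyp:state}
(Latent state) There exist a system $S_0$ of dimension $R$, real numbers $(\gamma_t)_{t\ge1}$ and a measurable function $x:\I^T\to\R^R$ such that, for all $t\ge1$ and $d\in\I^t$,
\begin{equation}\label{eq:model}
E[Y_t(d)|\bm D]=\gamma_t+\rho_t^{S_0}(d)\,x(\bm D).
\end{equation}
\end{hyp}

We take \eqref{eq:model} to hold for all $d$ simultaneously, so that $d$ may be replaced by a function of $\bm D$. Only $R$ is known, and it need only be an upper bound. The function $x$ is the conditional mean of the initial state. Because it is arbitrary, groups may select into treatment paths based on their outcome levels, their trends and their gains. Serial correlation and heteroskedasticity are unrestricted. Here are some examples.

\paragraph{Distributed lags with random coefficients.}
Suppose that $Y_t(d)=Y_t(0,\dots,0)+\sum_{k=0}^K\beta_kd_{t-k}$ and that parallel trends holds for the untreated outcome, as in de Chaisemartin and D'Haultf\oe uille (2025). Take as state $(\mu,\beta_0,\dots,\beta_K,s_1,\dots,s_K)$, where $\mu$ is the group effect and $s_k$ is the effect of past treatments that will materialize $k-1$ periods from now. The output is $\mu+\beta_0d_t+s_1$, and $s_k$ moves to $s_{k+1}+\beta_kd_t$, with $s_{K+1}=0$. Hence, Assumption \ref{hyp:state} holds with $R=2K+2$.

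\paragraph{Habituation with an unknown initial stock.}
Suppose that the outcome depends on $\mu+s_t$, where $s_t=(\lambda_0+\lambda_1d_t)s_{t-1}+\beta d_t$ and $(\mu,\beta,s_0)$ is group-specific. Every lag matters, there are interactions of all orders, and $s_0$ carries the effect of all pre-sample treatments. Yet $R=3$.

\paragraph{Non-parallel trends and time-varying effects.}
Terms of the form $f_t'\lambda$ and $(f_t'\beta)d_t$, with group-specific $\lambda$ and $\beta$, are covered whenever $f_{t+1}=Ff_t$ for some unknown matrix $F$. This includes group-specific polynomial trends, cycles, mean reversion, and effects that grow or fade over calendar time.

\paragraph{Hidden regimes.}
Suppose that each group moves among $R$ unobserved regimes, with transition probabilities that depend on the current treatment, and that $\bm D$ is related to the regime path and to outcome shocks only through the initial regime. Then $A$ is the transition matrix and $x(\bm D)$ is the conditional distribution of the initial regime.

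\medskip
Sums and finite mixtures of these examples also satisfy Assumption \ref{hyp:state}, with dimensions adding up. The researcher does not need to know which of them generated the data.

\subsection{Designs}

Our main results concern continuous treatments, such as prices, public spending or temperatures.

\begin{hyp}\label{hyp:cont}
(Continuous treatment) $\I=[0,1]$, $\bm D$ has a density with respect to the Lebesgue measure, and the entries of $S_0$ are real analytic on an open interval containing $[0,1]$.
\end{hyp}

The density may vanish on most of $[0,1]^T$. No group keeps the same treatment for two periods, so there are no stayers to use as controls.

\section{Identification}

\subsection{Parameters of interest}

Fix a horizon $h\ge1$. A policy is a measurable map $\pi:\I^T\to\I^h$, which assigns treatments for periods $T+1,\dots,T+h$ as a function of the observed path. For two policies $\pi_1$ and $\pi_0$, let
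$$\tau(\bm D):=E\big[Y_{T+h}(\bm D,\pi_1(\bm D))-Y_{T+h}(\bm D,\pi_0(\bm D))\,\big|\,\bm D\big],\qquad \theta:=E[\tau(\bm D)],$$
the latter whenever it exists. With $\pi_1=(1,0,\dots,0)$ and $\pi_0=(0,\dots,0)$, $\theta$ is the effect of treatment lag $h-1$. In the first example above, it equals $E[\beta_{h-1}]$. With $\pi_0=(D_T,\dots,D_T)$, $\theta$ is the effect of a reform relative to the status quo. In all cases, the average is over the whole population, and $h$ may exceed $T$.

\medskip
A parameter is identified if it is the same in any two data generating processes (DGPs) that satisfy our assumptions with the same $R$ and induce the same distribution of $(\bm D,\bm Y)$.

\subsection{The number of periods needed}

\begin{thm}\label{thm:ident}
Suppose that Assumptions \ref{hyp:iid}-\ref{hyp:cont} hold.
\begin{enumerate}
\item If $T\ge4R$, then $\tau(\bm D)$, and thus $\theta$, is identified for all $h$, $\pi_1$ and $\pi_0$. If one also assumes that $A(\cdot)$ is invertible on $[0,1]$, then $E[Y_t(d)-Y_t(\tilde d)|\bm D]$ is identified for all $t\ge1$ and $d,\tilde d\in[0,1]^t$.
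\item If $T<4R$, then for any distribution of $\bm D$, there are two DGPs with the same distribution of $(\bm D,\bm Y)$ in which $\theta$ has strictly opposite signs, for $h=4R-T$, $\pi_1=(0,\dots,0,1)$ and $\pi_0=(0,\dots,0)$. In both, $A$ is a constant orthogonal matrix, $c$ is affine and $|Y_t(d)|\le1$.
\end{enumerate}
\end{thm}

The first part implies that all future policies with a given horizon can be ranked, so the optimal one among them is identified. Under invertibility, ex-post counterfactuals that depart from the actual path at period one are also identified.

\medskip
The threshold $4R$ comes from two differences. Comparing two groups removes the period effects, and comparing two DGPs that fit the data gives zero at each observed period. The resulting double difference is the output of a system of dimension $4R$. Along almost every treatment path, such a system cannot produce $4R$ zeros in a row unless it produces zeros forever, whatever treatments come next. The second part of the theorem shows that neither doubling can be avoided.

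\medskip
Not knowing the dynamics has a price. In the first example, Theorem \ref{thm:ident} asks for $8(K+1)$ periods, about four times what is needed when the distributed-lag form is known.

\subsection{A difference-in-differences representation}\label{sub:did}

For a system $S$ and $d\in\I^T$, let $O^S(d)$ be the $T\times R$ matrix with rows $\rho_1^S(d),\dots,\rho_T^S(d)$, and let
$$\ell^S(d):=\rho^S_{T+h}(d,\pi_1(d))-\rho^S_{T+h}(d,\pi_0(d)).$$
Thus, $\tau(\bm D)=\ell^{S_0}(\bm D)x(\bm D)$. Given two systems $S,\tS$ and two paths $d,d^*$, let $w_{S,\tS}(d,d^*)$ be the vector $w\in\R^T$ of smallest Euclidean norm $|w|$ such that
\begin{equation}\label{eq:weights}
w'O^S(d)=\ell^S(d),\qquad w'O^{\tS}(d)=\ell^{\tS}(d),\qquad w'O^S(d^*)=w'O^{\tS}(d^*)=0.
\end{equation}
We set $|w_{S,\tS}|=\infty$ if there is no solution. Let $(\bm D^*,\bm Y^*)$ be the data of a second group, and evaluate the weights at $(\bm D,\bm D^*)$. If \emph{either} $S$ or $\tS$ equals $S_0$, then \eqref{eq:model} and \eqref{eq:weights} give
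\begin{equation}\label{eq:did}
E\big[w_{S,\tS}'(\bm Y-\bm Y^*)\,\big|\,\bm D,\bm D^*\big]=\tau(\bm D)\qquad\text{whenever } |w_{S,\tS}|<\infty.
\end{equation}
This is a weighted DID. For instance, if both systems are the static model $\mu+\beta d_t$, with $d=(0,1)$, $d^*=(0,0)$, $h=1$, $\pi_1=1$ and $\pi_0=0$, then $w=(-1,1)'$. Provided the expectations exist, \eqref{eq:did} implies that
\begin{equation}\label{eq:saddle}
\theta=\sup_S\inf_{\tS}E\big[w_{S,\tS}'(\bm Y-\bm Y^*)\big].
\end{equation}
Indeed, the infimum equals $\theta$ when $S=S_0$, and it is at most $\theta$ for any other $S$, because one can take $\tS=S_0$. Evaluating \eqref{eq:saddle} does not require identifying $S_0$.

\subsection{Finitely supported treatments}

With a binary treatment, the effect on groups that are never treated is not identified, even in the static model. The next result bounds what is lost. It puts no restriction on the functions $A$ and $c$.

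\begin{prop}\label{prop:finite}
Suppose that Assumptions \ref{hyp:iid}-\ref{hyp:state} hold, $\I$ is finite, $|Y_t(d)|\le1$ and $h\le T$. Suppose also that $(D_1,\dots,D_{T-1})$ and $(D_2,\dots,D_T)$ have the same distribution, and that $P(D_t=i|D_1,\dots,D_{t-1})\ge\eta>0$ for all $t\le T$ and $i\in\I$. Then the identified set of $\theta$ has diameter at most $16R\,\eta^{-2h}/\lfloor T/h\rfloor$.
\end{prop}

\section{Estimation and inference}

\subsection{The size of the weights}

\begin{hyp}\label{hyp:poly}
(Polynomial dynamics and bounded outcomes) $|Y_t(d)|\le1$ for all $t$ and $d$. For known $p\ge1$ and $M\ge2$, $S_0$ belongs to the set $\mathcal S$ of systems of dimension $R$ whose entries are polynomials of degree at most $p$, and whose matrix $A(\cdot)$ has operator norm at most $M$ on $[0,1]$.
\end{hyp}

The first three examples above have $p=1$. The set $\mathcal S$ contains systems with unit roots, with explosive roots, and with components that have an arbitrarily weak influence on the outcome. The latter are the analogue of weak factors, and one may fear that they make the weights arbitrarily large. The following result rules this out. Let
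$$T^*:=4R\,(4p+1)\,\big(\lfloor\log_2(4R)\rfloor+1\big).$$

\begin{prop}\label{prop:tail}
Suppose that $\I=[0,1]$ and that $\bm D$ has a density bounded by $M$. Then the inequality
\begin{equation}\label{eq:tail}
\sup_{S,\tS\in\mathcal S}P\big(|w_{S,\tS}(\bm D,\bm D^*)|>v\big)\le Cv^{-a}\qquad\text{for all }v\ge1
\end{equation}
holds for every $a<1/(4pR)$ if $T\ge4R$, and for some $a>2$ if $T\ge T^*$. The constant $C$ only depends on $(R,p,M,T,h,a)$.
\end{prop}

The proof has two steps. A compactness argument shows that a block of $4R$ periods reveals the future of any system with bounded weights, with probability at least one half. Then we show that, outside an event whose probability has a tail exponent free of $R$, each block halves the number of directions of the state that remain poorly determined. This halving is the source of the logarithm in $T^*$.

\subsection{Estimator and confidence interval}

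Let $n=\lfloor G/4\rfloor\ge2$, and arrange the groups into two samples of $n$ disjoint pairs. Set $v=n^{1/4}$. For each pair of groups, define the scores
$$f^\pm_{S,\tS}:=\begin{cases}w_{S,\tS}'(\bm Y-\bm Y^*)&\text{if }|w_{S,\tS}|\le v,\\ \pm2&\text{otherwise.}\end{cases}$$
Hence, when the weights are large or do not exist, we replace the DID by the largest or smallest possible effect. For a level $\alpha\in(0,1)$, proceed as follows.

\begin{enumerate}
\item For each $S\in\mathcal S$, use the first sample to choose $S^+\in\mathcal S$ that minimizes the average of $f^+_{S,\cdot}$, and $S^-\in\mathcal S$ that maximizes the average of $f^-_{S,\cdot}$, both up to $1/n$.
\item In the second sample, compute the mean $\bar f^\pm(S)$ and the unbiased sample variance $s^\pm(S)^2$ of $f^\pm_{S,S^\pm}$. Let
$$r^\pm(S):=s^\pm(S)\sqrt{\frac{2\ln(4/\alpha)}{n}}+\frac{28\sqrt T\,v\ln(4/\alpha)}{3(n-1)}.$$
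\item Set $\hat\theta^-:=\inf_{S\in\mathcal S}\{\bar f^-(S)-r^-(S)\}$, $\hat\theta^+:=\sup_{S\in\mathcal S}\{\bar f^+(S)+r^+(S)\}$ and $\hat\theta:=(\hat\theta^-+\hat\theta^+)/2$.
\end{enumerate}

\begin{thm}\label{thm:est}
Suppose that Assumptions \ref{hyp:iid}, \ref{hyp:state} and \ref{hyp:poly} hold.
\begin{enumerate}
\item For every $T$ and every distribution of $\bm D$, $P(\hat\theta^-\le\theta\le\hat\theta^+)\ge1-\alpha$.
\item If $\I=[0,1]$ and $\bm D$ has a density bounded by $M$, then
$$E|\hat\theta^--\theta|+E|\hat\theta^+-\theta|\le CG^{-\delta}$$
for every $\delta<1/(16pR)$ if $T\ge4R$, and for $\delta=1/2$ if $T\ge T^*$. The constant $C$ only depends on $(R,p,M,T,h,\alpha,\delta)$.
\end{enumerate}
\end{thm}

The second part bounds both the risk of $\hat\theta$ and the expected length of the interval. It imposes no smoothness on $x$ or on the density of $\bm D$. Its constant is not explicit, but computing the interval does not require it. The first part also applies to discrete treatments and to designs where $\theta$ is not identified.

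\medskip
Two consequences are worth noting when $T\ge T^*$. First, the effect of a fixed path $\pi_1\in[0,1]^h$ is a polynomial in $\pi_1$, of degree at most $p$ in each coordinate. Estimating it on a grid of $(p+1)^h$ points, interpolating and maximizing thus selects a path with expected regret $O(G^{-1/2})$. Second, the results do not hinge on the model being exactly right. If \eqref{eq:model} only holds up to an error bounded by $\varepsilon$, the bound in the second part becomes $C(G^{-1/2}+\varepsilon)$. We verify this at the end of the proof.

\subsection{A lower bound}

\begin{thm}\label{thm:lower}
Suppose that $R\le T<2pR$, and let $k=\lfloor T/R\rfloor$, $h=R$, $\pi_1=(1,\dots,1)$ and $\pi_0=(0,\dots,0)$. There is $c_0>0$ such that for every $G$ and every estimator $\tilde\theta$,
$$\sup E|\tilde\theta-\theta|\ge c_0\,G^{-k/(k+2p)},$$
where the supremum is over the DGPs satisfying Assumptions \ref{hyp:iid}-\ref{hyp:poly} with $\bm D$ uniform on $[0,1]^T$. The exponent $k/(k+2p)$ is smaller than $1/2$.
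\end{thm}

Theorems \ref{thm:ident}-\ref{thm:lower} together show that the smallest number of periods permitting uniform root-$G$ estimation at all horizons lies between $\max(4,2p)R$ and $T^*$. In particular, it depends neither on the horizon nor on $G$. We do not know whether the logarithm in $T^*$ is necessary. The gap matters numerically: with $R=3$ and $p=1$, identification needs 12 periods, whereas $T^*=240$.

\appendix
\section{Appendix}

\subsection{Preliminary lemmas}

We consider systems $\Sigma=(A,c)$ of dimension $N$ whose inputs $u_t$ lie in $\U=[0,1]^2$. We define $\rho_t$ as before, and write $y_t=\rho_t(u_1,\dots,u_t)z$ for the outputs from the initial state $z$. The matrix with rows $\rho_1,\dots,\rho_t$ is denoted $O_t(u)$. The Lebesgue measure is $\Leb$, and ``a.e.'' refers to it. A polynomial has \emph{degree at most $k$} if its degree in each scalar variable is at most $k$.

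\medskip
The systems of interest are the following. Given $S=(A,c)$ and $\tS=(\tilde A,\tilde c)$, the \emph{paired system} has dimension $N=4R$, inputs $u_t=(d_t,d_t^*)$, and matrices
$$\mathrm{diag}\big(A(d_t),A(d_t^*),\tilde A(d_t),\tilde A(d_t^*)\big),\qquad\big(c(d_t),-c(d_t^*),\tilde c(d_t),-\tilde c(d^*_t)\big).$$

\begin{lem}\label{lem:rec}
If $\Sigma$ is analytic, there are analytic functions $q_1,\dots,q_{N+1}$ on $\U^{N+1}$, not all identically zero, such that for all inputs, initial states and $s\ge0$,
\begin{equation}\label{eq:rec}
\sum_{j=1}^{N+1}q_j(u_{s+1},\dots,u_{s+N+1})\,y_{s+j}=0.
\end{equation}
If the entries of $\Sigma$ are polynomials of degree at most $p$, the $q_j$ can be taken to be polynomials of degree at most $pN$.
\end{lem}

\noindent\textbf{Proof.} Let $r\le N$ be the maximal rank of $O_{N+1}(u)$. If $r=0$, take $q_1=1$ and the other $q_j$ equal to zero. Otherwise, choose an $r\times r$ minor that is not identically zero, and add one more row. Let the $q_j$ be the signed $r\times r$ minors of these $r+1$ rows in the chosen columns, and let $q_j=0$ for the other rows. Each coordinate of $\sum_jq_j\rho_j$ is either an $(r+1)\times(r+1)$ minor of $O_{N+1}$ or a determinant with a repeated column, so it vanishes. Apply this identity to $(u_{s+1},\dots,u_{s+N+1})$ and multiply by $A(u_s)\cdots A(u_1)z$ to obtain \eqref{eq:rec}. Finally, each $\rho_j$ has degree at most $p$, because each input appears in only one of its factors. $\square$

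\medskip
Given such a nonzero vector $q$, let $k$ be the largest index with $q_k\not\equiv0$. Call an input sequence \emph{$q$-regular} if $q_k(u_{s+1},\dots,u_{s+N+1})\ne0$ for all $s\ge0$. Along such a sequence, \eqref{eq:rec} expresses $y_{s+k}$ as a linear function of the $k-1\le N$ preceding terms. Therefore:
\begin{equation}\label{eq:zero}
\text{along a $q$-regular sequence, a solution of \eqref{eq:rec} with $y_1=\dots=y_N=0$ is zero.}
\end{equation}

\begin{lem}\label{lem:generic}
If $\Sigma$ is analytic, then for a.e.\ $(u_1,\dots,u_N)$, every $z$ such that $y_1=\dots=y_N=0$ satisfies $y_t=0$ for all $t$ and all subsequent inputs.
\end{lem}

\noindent\textbf{Proof.} The zero set of $q_k$ is negligible, so a.e.\ infinite sequence is $q$-regular. By Fubini's theorem, for a.e.\ $(u_1,\dots,u_N)$, a.e.\ continuation gives a $q$-regular sequence. By \eqref{eq:zero}, $y_t=0$ for a.e.\ continuation, and by continuity, for all of them. $\square$

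\subsection{Proof of Theorem \ref{thm:ident}}

\paragraph{Part 1.} Consider two DGPs, with parameters $(S,\gamma,x)$ and $(\tS,\tilde\gamma,\tilde x)$, and with the same distribution of $(\bm D,\bm Y)$. Almost surely, for all $t\le T$,
$$\rho_t^S(\bm D)x(\bm D)-\rho_t^{\tS}(\bm D)\tilde x(\bm D)=\tilde\gamma_t-\gamma_t.$$
The same holds for an independent copy $\bm D^*$. Hence, the paired system with inputs $U_t=(D_t,D_t^*)$ and initial state
$$z=\big(x(\bm D)',\,x(\bm D^*)',\,-\tilde x(\bm D)',\,-\tilde x(\bm D^*)'\big)'$$
has outputs $y_1=\dots=y_T=0$. Since $T\ge N$ and $(U_1,\dots,U_N)$ has a density, Lemma \ref{lem:generic} shows that almost surely, all outputs are zero under all continuations. Consider two continuations, in which the first group receives $\pi_1(\bm D)$ and $\pi_0(\bm D)$ respectively, while the second receives the same fixed path. The difference between their outputs at $T+h$ is $\tau(\bm D)-\tilde\tau(\bm D)$, which is therefore zero.

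\medskip
Now suppose that the transition matrices are invertible. Let $\mathcal N$ be the subspace of states of the paired system that produce zero outputs under all inputs. Each transition matrix maps $\mathcal N$ into itself, and thus onto itself. We have just shown that the state reached after $N$ periods lies in $\mathcal N$, so $z\in\mathcal N$. We conclude as above, giving the first group the paths $d$ and $\tilde d$ from period one.

\paragraph{Part 2.} Let $b=1/(2+2D_{2R})$ if $T\ge2R$, and $b=1/2$ otherwise. For $\sigma\in\{-1,1\}$, let $\beta^\sigma_t=\sigma^{j+1}b$ if $t=jR$ for an integer $j$, and $\beta_t^\sigma=0$ otherwise. Define
$$Y_t^\sigma(d)=-\frac\sigma2\ind{t=2R\le T}+(1+d_t)\beta_t^\sigma.$$
We have $|Y^\sigma_t(d)|\le1$ and $\beta_{t+R}^\sigma=\sigma\beta^\sigma_t$. Thus, Assumption \ref{hyp:state} holds with state $(\beta_t^\sigma,\dots,\beta^\sigma_{t+R-1})$, a signed permutation matrix $A$, and $c(d_t)=(1+d_t,0,\dots,0)$. Before period $4R$, the two DGPs differ only at $t=2R$. If that period is observed, the observed outcome is $-\sigma/2+\sigma/2=0$ in both. So the data are the same, whereas $\theta=E[\beta^\sigma_{4R}]=\sigma E[b]$ with $E[b]>0$.

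\subsection{Proof of Proposition \ref{prop:finite}}

Take two DGPs that agree on the data, and form the paired system and $U_t$ as above. Let $B_t$ be the set of $(u_1,\dots,u_t)$ for which some state produces zero outputs up to period $t$, and a nonzero output within the next $h$ periods under some continuation. The proof of Theorem \ref{thm:ident} shows that $\tau(\bm D)=\tilde\tau(\bm D)$ almost surely outside $B_T$. Hence, $|\theta-\tilde\theta|\le4P(B_T)$.

\medskip
If $(u_1,\dots,u_T)\in B_T$, its last $t$ inputs belong to $B_t$, as one sees by starting from the state reached after $T-t$ periods. By stationarity, $P(B_T)\le P(B_t)$ for $0\le t\le T$. Let $r_t$ be the rank of $O_t(U)$, with $r_0=0$. On $B_t$, with $t+h\le T$, some continuation of length $h$ gives $r_{t+h}>r_t$, and its conditional probability is at least $\eta^{2h}$. Thus, $E[r_{t+h}-r_t]\ge\eta^{2h}P(B_T)$. Summing over $t=0,h,\dots,(\lfloor T/h\rfloor-1)h$ gives $4R\ge\eta^{2h}\lfloor T/h\rfloor P(B_T)$, and the result follows.

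\subsection{Proof of Proposition \ref{prop:tail}}

Let $\mathcal S_N$ be the set of systems of dimension $N$ on $\U$ with polynomial entries of degree at most $p$ and $\|A(u_t)\|\le M$. It contains all paired systems built from $\mathcal S$. Constants $C$ may change from line to line, but never depend on the system. For $u\in\U^N$, let $O(u)=O_N(u)$ and $\Phi(u)=A(u_N)\cdots A(u_1)$. For $m\ge1$, we measure a state by its next $m$ outputs, through the seminorm
$$\|z\|_m^2:=\sum_{t=1}^m\int_{\U^t}\big(\rho_t(\bar u)z\big)^2d\bar u.$$
All norms on a finite-dimensional space of polynomials are equivalent. Hence, for all inputs and $t\le m$,
\begin{equation}\label{eq:equiv}
|\rho_t(\bar u)z|\le C\|z\|_m,\qquad|O(u)z|+\|\Phi(u)z\|_m\le C\|z\|_{m+N}.
\end{equation}

\subsubsection{A bound for one block of periods}

The first lemma is a standard Remez-type inequality. We write $\|Q\|_\infty$ for the supremum of $|Q|$ on the unit cube.

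\begin{lem}\label{lem:remez}
Let $Q\ne0$ be a polynomial of degree at most $k$ on $[0,1]^l$, and let $0<b<1/k$. Then $\int|Q|^{-b}\le C\|Q\|_\infty^{-b}$, where $C$ only depends on $(k,l,b)$.
\end{lem}

\noindent\textbf{Proof.} Let $l=1$, and factor $Q$ over $\mathbb C$. For a root $\zeta$ and $s\in[0,1]$, the ratio $|s-\zeta|/\sup_{s'\in[0,1]}|s'-\zeta|$ is at least $|s-\mathrm{Re}\,\zeta|/3$ if $|\zeta|\le2$, and at least $1/3$ otherwise. As $bk<1$, this ratio to the power $-bk$ has a bounded integral. H\"older's inequality, applied to the at most $k$ factors, gives the result. For $l>1$, let $s^*$ maximize $|Q|$. Integrating over the last variable gives $\int|Q|^{-b}\le C\int|Q(\cdot,s_l^*)|^{-b}$. The polynomial $Q(\cdot,s^*_l)$ has the same supremum as $Q$, so the result follows by induction. $\square$

\medskip
We use two consequences. First, $\Leb\{|Q|<\epsilon\|Q\|_\infty\}\le C\epsilon^b$. Second, if $|Q|\le s$ on a set of measure at least $1/2$, then $\|Q\|_\infty\le Cs$.

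\medskip
Let $\kappa_\Sigma(u)$ be the smallest $\kappa$ such that $\|\Phi(u)z\|_m\le\kappa|O(u)z|$ for all $z$, or $\infty$ if there is none. Lemma \ref{lem:generic} says that it is finite a.e. The next lemma makes this uniform in $\Sigma$.

\begin{lem}\label{lem:unif}
There is $v_0=v_0(N,p,M,m)$ such that $\Leb\{\kappa_\Sigma\le v_0\}\ge1/2$ for all $\Sigma\in\mathcal S_N$.
\end{lem}

\noindent\textbf{Proof.} Otherwise, there are systems $\Sigma_i$ with $\Leb\{\kappa_{\Sigma_i}>i\}>1/2$. Let $q^i$ be given by Lemma \ref{lem:rec}, scaled so that its largest coefficient in absolute value is one. Passing to a subsequence, we may assume that $q^i\to q\ne0$.

\medskip
Let $H=N+m$, and extend each $u\in\U^H$ to a sequence with period $H$. Any $N+1$ consecutive terms are distinct components of $u$, so this sequence is $q$-regular for a.e.\ $u$. Fix such a $u$. We claim that there is $K(u)<\infty$ such that, for all large $i$, every output sequence of $\Sigma_i$ along $u$ satisfies
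\begin{equation}\label{eq:claim}
\max_{t\le H}|y_t|\le K(u)\max_{t\le N}|y_t|.
\end{equation}
If not, then along a subsequence there are output sequences $y^i$ of $\Sigma_i$ with $\max_{t\le NH}|y^i_t|=1$ and $\max_{t\le N}|y_t^i|\to0$. By periodicity, $y^i_{t+jH}=\rho_t(u)\Pi_i^jz_i$ for $t\le H$, where $\rho_t$ is computed under $\Sigma_i$ and $\Pi_i$ is the product of its first $H$ transition matrices. Since $\|\Pi_i\|\le M^H$, the characteristic polynomial of $\Pi_i$ has bounded coefficients. By the Cayley-Hamilton theorem, $(y_t^i)_i$ is then bounded for each $t$. Along a further subsequence, $y^i$ converges termwise to a sequence $y$. This limit solves \eqref{eq:rec} with coefficients $q$, its first $N$ terms are zero, and $\max_{t\le NH}|y_t|=1$. This contradicts \eqref{eq:zero} and proves the claim.

\medskip
By Fubini's theorem, for a.e.\ $u\in\U^N$, the claim holds at $(u,\bar u)$ for a dense set of $\bar u\in\U^m$. That set contains a finite subset on which no nonzero polynomial of degree at most $p$ vanishes identically. The maximum over that subset is a norm on these polynomials. Applying \eqref{eq:claim} at each of its points, we obtain $\limsup_i\kappa_{\Sigma_i}(u)<\infty$. By dominated convergence, $\Leb\{\kappa_{\Sigma_i}>i\}\to0$, a contradiction. $\square$

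\medskip
Now fix a subspace $Z\subset\R^N$ of dimension $r\ge1$. By Lemma \ref{lem:generic}, for a.e.\ $u$, the quadratic form $\|\Phi(u)z\|_m^2$ vanishes on the kernel of $O(u)$. On the quotient of $Z$ by $Z\cap\ker O(u)$, let $\sigma_1^2\ge\sigma_2^2\ge\dots$ be its eigenvalues relative to the positive definite form $|O(u)z|^2$. We complete this list with zeros.

\begin{lem}\label{lem:sing}
For $0<b<1/(2pr)$ and $\omega\ge1$, $\Leb\{\prod_j(1+\sigma_j^2)>\omega\}\le C\omega^{-b}$, uniformly over $Z$ and $\Sigma\in\mathcal S_N$.
\end{lem}

\noindent\textbf{Proof.} In an orthonormal basis of $Z$, let $V(u)$ and $V^+(u)$ be the matrices of the forms $|O(u)z|^2$ and $|O(u)z|^2+\|\Phi(u)z\|^2_m$. Their entries are polynomials of degree at most $2p$. Let $r'$ be the maximal rank of $V(u)$. If $r'=0$, there is nothing to prove. Otherwise, let $F$ and $F^+$ be the sums of the principal $r'\times r'$ minors of $V$ and $V^+$. These are polynomials of degree at most $2pr$. For a.e.\ $u$, the two matrices have rank $r'$ and the same kernel, so $F$ and $F^+$ are the products of their nonzero eigenvalues, and
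$$F^+/F=\prod_j(1+\sigma_j^2).$$
By Lemma \ref{lem:unif}, $F^+\le(1+v_0^2)^N\|F\|_\infty$ on a set of measure at least $1/2$. By Lemma \ref{lem:remez}, $\|F^+\|_\infty\le C\|F\|_\infty$. Hence, $F^+/F>\omega$ implies $F<C\|F\|_\infty/\omega$, and a second use of Lemma \ref{lem:remez} concludes. $\square$

\subsubsection{From blocks to weights}

For $u\in\U^T$, let $K_\Sigma(u)$ be the smallest $K$ such that $|\rho_{T+h}(u,\bar u)z|\le K|O_T(u)z|$ for all $z$ and all $\bar u\in\U^h$. For the paired system, \eqref{eq:weights} reads $w'O_T(u)=\ell$, where $\ell=(\ell^S(d),0,\ell^{\tS}(d),0)$ is the difference between two rows of the form $\rho_{T+h}(u,\bar u)$. If $K_\Sigma(u)<\infty$, the map $O_T(u)z\mapsto\ell z$ is a well-defined linear form on the range of $O_T(u)$, with norm at most $2K_\Sigma(u)$. It is represented by a vector of the same norm, so $|w_{S,\tS}|\le2K_\Sigma(u)$. As $(\bm D,\bm D^*)$ has a density bounded by $M^2$, it suffices to prove that $\Leb\{K_\Sigma>v\}\le Cv^{-a}$.

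\paragraph{The case $T\ge N$.} Take $m=T+h-N$ and $Z=\R^N$. By \eqref{eq:equiv}, $K_\Sigma\le C\sigma_1(u_1,\dots,u_N)$. Lemma \ref{lem:sing} with $\omega=v^2$ gives the bound for every $a<1/(pN)=1/(4pR)$.

\paragraph{The case $T\ge T^*$.} Let $L=\lfloor\log_2N\rfloor+1$ and $B=(4p+1)L$, so that $T\ge BN$. Split the first $BN$ inputs into blocks $u^{(1)},\dots,u^{(B)}$ of length $N$, and let $m_j=T+h-jN$. For an initial state $z$, let $\xi_j$ be the state after block $j$, with $\xi_0=z$. Fix $v\ge1$. We construct subspaces $Z_j$ and numbers $K_j$, which only depend on the first $j$ blocks, such that
\begin{equation}\label{eq:inv}
\text{for every $z$, there is $\zeta\in Z_j$ with}\quad\|\xi_j-\zeta\|_{m_j}\le K_j|O_T(u)z|.
\end{equation}
Start with $Z_0=\R^N$ and $K_0=0$. Suppose that \eqref{eq:inv} holds at $j-1$, with $\xi_{j-1}=\zeta+e$, and write $O=O(u^{(j)})$ and $\Phi=\Phi(u^{(j)})$. The vector $O\xi_{j-1}$ is a subvector of $O_T(u)z$. Hence, by \eqref{eq:equiv},
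\begin{equation}\label{eq:step}
|O\zeta|\le(1+CK_{j-1})|O_T(u)z|,\qquad\|\Phi e\|_{m_j}\le CK_{j-1}|O_T(u)z|.
\end{equation}
Let $r=\dim Z_{j-1}$. If $r\ge1$, compute the $\sigma$'s for $Z=Z_{j-1}$ and $m=m_j$. Call block $j$ a \emph{success} if $\sigma_{\lfloor r/2\rfloor+1}\le v$, and a \emph{failure} otherwise.

\medskip
After a success, let $Z'\subset Z_{j-1}$ be spanned by representatives of the eigenvectors with $\sigma>v$. Then $\dim Z'\le\lfloor r/2\rfloor$. Expanding $\zeta$ in the eigenvectors gives $\zeta=\zeta_1+\zeta_2$, with $\zeta_1\in Z'$ and $\|\Phi\zeta_2\|_{m_j}\le v|O\zeta|$. By \eqref{eq:step}, \eqref{eq:inv} then holds with
$$Z_j=\Phi Z',\qquad K_j=v(1+CK_{j-1})+CK_{j-1}.$$
After a failure, or if $r=0$, it holds with $Z_j=\Phi Z_{j-1}$ and $K_j=CK_{j-1}$.

\medskip
The dimension of $Z_j$ never increases, and each success at least halves it. As $N<2^L$, there are at most $L$ successes, so $K_B\le Cv^L$. If $Z_B=\{0\}$, then \eqref{eq:equiv} and \eqref{eq:inv} give $K_\Sigma\le Cv^L$. If $Z_B\ne\{0\}$, there were at most $L-1$ successes, and thus at least $B-L+1=4pL+1$ failures.

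\medskip
A failure implies $\prod_i(1+\sigma_i^2)>v^r$. The blocks are independent under $\Leb$. Hence, by Lemma \ref{lem:sing}, the probability of a failure given the earlier blocks is at most $Cv^{-\beta}$, for any $\beta<1/(2p)$. A union bound over the positions of the failures yields
$$\Leb\{K_\Sigma>Cv^L\}\le Cv^{-\beta(4pL+1)}.$$
This is the desired bound with $a=\beta(4pL+1)/L$, which exceeds 2 when $\beta$ is close to $1/(2p)$.

\subsection{Proof of Theorem \ref{thm:est}}

We treat $\pi_1(\bm D)$ and $\pi_0(\bm D)$ as additional data. Then the scores are semialgebraic functions of the data, of $v$, and of the coefficients of $(S,\tS)$. The subgraphs of a semialgebraic family form a Vapnik-Chervonenkis (VC) class, and semialgebraic choices are always possible (van den Dries, 1998, Chapters 5 and 6). We select $S^\pm$ in this way, which also ensures measurability. The same remark applies to the subspaces $Z_j$ above.

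\medskip
We have $|f^\pm_{S,\tS}|\le2\sqrt Tv$ and $|\tau(\bm D)|\le2$. Let $\Lambda=4\sup_{S,\tS}P(|w_{S,\tS}|>v)$. By \eqref{eq:did}, whenever $S$ or $\tS$ equals $S_0$,
\begin{equation}\label{eq:bias}
\theta-\Lambda\le E[f^-_{S,\tS}]\le\theta\le E[f^+_{S,\tS}]\le\theta+\Lambda.
\end{equation}

\paragraph{Part 1.} We use Theorem 4 of Maurer and Pontil (2009). It states that for $n$ i.i.d.\ variables in $[0,1]$ with sample variance $s^2$, with probability at least $1-\epsilon$, the expectation exceeds the sample mean by at most $s\sqrt{2\ln(2/\epsilon)/n}+7\ln(2/\epsilon)/(3(n-1))$. Conditional on the first sample, the system $S^+$ associated with $S_0$ is fixed. Rescaling the score and using \eqref{eq:bias}, we obtain $\theta\le\bar f^+(S_0)+r^+(S_0)\le\hat\theta^+$ with probability at least $1-\alpha/2$. The lower endpoint is symmetric.

\paragraph{Part 2.} Let $\Delta$ be the largest absolute deviation between a sample average of $f^\pm_{S,\tS}$ and its expectation, over both samples, both signs and all $(S,\tS)$. Let $\bar r$ be the supremum of $r^\pm(S)$, and let $P_1$ denote the average in the first sample. Taking $S=S_0$ shows that $\hat\theta^+\ge\theta-\Delta$. Conversely, for every $S$,
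$$\bar f^+(S)\le P_1f^+_{S,S^+}+2\Delta\le P_1f^+_{S,S_0}+2\Delta+1/n\le\theta+\Lambda+3\Delta+1/n.$$
The same argument applies to $\hat\theta^-$, so
\begin{equation}\label{eq:err}
|\hat\theta^\pm-\theta|\le\Lambda+3\Delta+\bar r+1/n.
\end{equation}
Let $a$ be as in Proposition \ref{prop:tail}, with $a>0$. Then $\Lambda\le Cn^{-a/4}$.

\medskip
To bound $\Delta$, we use the following inequality (Chernozhukov et al., 2014, Corollary 5.1). If a VC-subgraph class is bounded by $b$ and satisfies $\sup_fE[f^2]\le\sigma^2\le b^2$, then the sample average $P_n$ satisfies
\begin{equation}\label{eq:max}
E\sup_f|P_nf-E f|\le C\left(\sigma\sqrt{\frac{\ln(eb/\sigma)}{n}}+\frac{b\ln(eb/\sigma)}{n}\right),
\end{equation}
where $C$ only depends on the VC index. Write each score as $\pm2\cdot\ind{|w|>v}+\sum_{j=0}^{\lceil\log_2v\rceil}f_j$. Here, $f_0$ is its restriction to $\{|w|\le1\}$, and for $j\ge1$, $f_j$ is its restriction to $\{2^{j-1}<|w|\le\min(2^j,v)\}$. The thresholds are parameters of a single semialgebraic family, so the VC indices are bounded uniformly in $j$ and $n$. The class of the $f_j$ is bounded by $b_j=2^{j+1}\sqrt T$. By \eqref{eq:tail}, we can take $\sigma_j=b_j\min(1,C2^{-ja/2})$, with $C\ge1$. Applying \eqref{eq:max} to each piece,
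$$E[\Delta]\le C\sum_{j=0}^{\lceil\log_2v\rceil}\left(2^{j(1-a/2)}\sqrt{\frac{1+j}{n}}+\frac{2^j(1+j)}{n}\right).$$
If $a>2$, this is $O(n^{-1/2})$. If $a<2$, it is $O(n^{-1/4-a/8}\sqrt{\ln n})$, and thus $O(n^{-a/4})$.

\medskip
Finally, $s^\pm(S)^2\le2\sup_fP_nf^2$, where the supremum is over all scores. The squared scores form a VC-subgraph class bounded by $4T\sqrt n$. Hence, \eqref{eq:max} with $\sigma=b$ gives $E\sup_f|P_nf^2-Ef^2|\le C$. Moreover, $\sup_fE[f^2]\le C(1+v^{2-a})$ by \eqref{eq:tail}. Therefore,
$$E[\bar r]\le C\sqrt{(1+v^{2-a})/n}+Cn^{-3/4}.$$
This is $O(n^{-1/2})$ if $a>2$, and $O(n^{-a/4})$ if $a<2$. Substituting into \eqref{eq:err} proves the result.

\medskip
If \eqref{eq:model} only holds up to an error $\varepsilon$, then \eqref{eq:did} holds up to $2\varepsilon(1+\sqrt T|w|)$. When $a>2$, $E|w|\le C$. So each inequality in \eqref{eq:bias} holds up to $C\varepsilon$, and the same term is added to \eqref{eq:err}.

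\subsection{Proof of Theorem \ref{thm:lower}}

Consider the system with $A(d_t)z=(z_1,d_t^pz_1,\dots,d_t^pz_{R-1})'$ and $c(d_t)z=d_t^pz_R$. It belongs to $\mathcal S$, since $\|A(d_t)\|\le\sqrt2$. From the initial state $(\beta,0,\dots,0)'$, its output is $y_t(d)=0$ for $t<R$, and $y_t(d)=\beta\prod_{i=t-R+1}^td_i^p$ for $t\ge R$. Given $\bm D$, let $Y_t(d)\in\{-1,1\}$ have mean $y_t(d)$, independently over $t$. Then $\theta=E[\beta]$.

\medskip
Let $\mathcal E=\{D_{jR}\le\epsilon\text{ for }j=1,\dots,k\}$, which has probability $\epsilon^k$. Compare the DGP $Q_0$, where $\beta=0$, with the DGP $Q_1$, where $\beta=\ind{\mathcal E}$. Their values of $\theta$ differ by $\epsilon^k$. Any $R$ consecutive periods in $\{1,\dots,T\}$ include a multiple of $R$. So under $Q_1$, $0\le y_t(\bm D)\le\epsilon^p\ind{\mathcal E}$ for all $t\le T$. The chi-square divergence between the distributions of one group's data is thus
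$$E\Big[\prod_{t=1}^T\big(1+y_t(\bm D)^2\big)\Big]-1\le2^T\epsilon^{k+2p}.$$
Choose $\epsilon$ so that the right-hand side equals $1/(2G)$. The divergence between the distributions of the full samples is then at most $e^{1/2}-1<1$, so their total variation distance is below $1/2$. By Le Cam's two-point inequality, the risk of any estimator is at least $\epsilon^k/4$ under one of the two DGPs. This equals $c_0G^{-k/(k+2p)}$, and $k<2p$ because $T<2pR$.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Agarwal, A., S.~Han, D.~Saha, V.~Syrgkanis and H.~Yoon (2026). Synthetic blips: Generalizing synthetic controls for dynamic treatment effects. arXiv:2210.11003.
\item Ahn, S.~C., Y.~H.~Lee and P.~Schmidt (2013). Panel data models with multiple time-varying individual effects. \emph{Journal of Econometrics} 174, 1--14.
\item Arellano, M. and S.~Bonhomme (2012). Identifying distributional characteristics in random coefficients panel data models. \emph{Review of Economic Studies} 79, 987--1020.
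\item Cai, T.~T. and M.~G.~Low (2004). Minimax estimation of linear functionals over nonconvex parameter spaces. \emph{Annals of Statistics} 32, 552--576.
\item Callaway, B. and S.~Karami (2023). Treatment effects in interactive fixed effects models with a small number of time periods. \emph{Journal of Econometrics} 233, 184--208.
\item Chamberlain, G. (1992). Efficiency bounds for semiparametric regression. \emph{Econometrica} 60, 567--596.
\item Chernozhukov, V., D.~Chetverikov and K.~Kato (2014). Gaussian approximation of suprema of empirical processes. \emph{Annals of Statistics} 42, 1564--1597.
\item de Chaisemartin, C. and X.~D'Haultf\oe uille (2025). Treatment-effect estimation in complex designs under a parallel-trends assumption. arXiv:2508.07808.
\item Graham, B.~S. and J.~L.~Powell (2012). Identification and estimation of average partial effects in ``irregular'' correlated random coefficient panel data models. \emph{Econometrica} 80, 2105--2152.
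\item Juditsky, A. and A.~Nemirovski (2020). Near-optimal recovery of linear and $N$-convex functions on unions of convex sets. \emph{Information and Inference} 9, 423--453.
\item Maurer, A. and M.~Pontil (2009). Empirical Bernstein bounds and sample variance penalization. \emph{Proceedings of COLT}. arXiv:0907.3740.
\item Sattar, Y., Y.~Jedra, M.~Fazel and S.~Dean (2025). Finite sample identification of partially observed bilinear dynamical systems. arXiv:2501.07652.
\item Shen, D. (2026). From control to treatment: Causal forecasting beyond the observed panel. arXiv:2606.18512.
\item Sontag, E.~D. (1979a). Realization theory of discrete-time nonlinear systems: Part I, the bounded case. \emph{IEEE Transactions on Circuits and Systems} 26, 342--356.
\item Sontag, E.~D. (1979b). On the observability of polynomial systems, I: Finite-time problems. \emph{SIAM Journal on Control and Optimization} 17, 139--151.
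\item Tang, X. and P.~Yu (2026). Estimation of random-coefficient dynamic panel data models with a fixed $T$. arXiv:2608.23988.
\item van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.
\item Wang, Y. and E.~D.~Sontag (1995). Orders of input/output differential equations and state-space dimensions. \emph{SIAM Journal on Control and Optimization} 33, 1102--1126.
\end{list}

\end{document}
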